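# No Arbitrage Makes the Long–Short Holding-time Asymmetry a Witness of Irreversibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fluctuation theorem compares a process with its time reverse. A recent market diagnostic compares the holding times of long and short positions instead, and its link to irreversibility has so far been an analogy. Here we prove such a link for prices with stationary increments and arbitrary memory. If the direction of the next price move is never close to certain, as in any martingale on a tick grid, the tail slope of the long–short log-ratio equals a difference of two forward–backward rates. A nonzero slope then proves irreversibility and bounds entropy production on rare trajectories from below. We also determine all possible asymmetries. For take-profit $\alpha$ and stop-loss $\beta<\alpha$, the two decay rates differ by a factor of at most $\lceil\alpha/\beta\rceil$. The factor is at most $2$ for reversible prices and exactly $1$ for finite hidden Markov models. Every allowed factor is attained with a linear tail. Finally, we derive the sampling law of the log-ratio along one Bachelier path. Overlapping positions produce correlated, centred Gaussian fluctuations and no limiting slope.

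---

In stochastic thermodynamics, irreversibility is measured by the log-ratio of the probabilities of a trajectory and of its time reverse [1–3]. First-passage times inherit parts of this structure [4,5], and hitting and return times can test the irreversibility of Gibbsian sequences [6]. Financial series are known to show a gain–loss asymmetry in their waiting times [7] and to violate time-reversal invariance [8,9].

Gao et al. [10] recently proposed to connect these subjects. They open long and short positions along one price history, with the same take-profit $\alpha$ and stop-loss $\beta$. They then compare the holding-time distributions through

$$\Phi(d)=\ln\frac{P_+(d)}{P_-(d)}. \tag{1}$$

In their data $\Phi$ has an approximately linear tail, whose slope $k$ defines a market temperature $T_{\mathrm m}=1/|k|$. They show that $\Phi$ saturates for independent Bachelier paths. On the basis of simulations and a Markov approximation, they attribute the slope to a finite-window effect of overlapping positions. They claim no entropy-production identity.

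Exchanging long and short positions reflects the price and leaves the direction of time unchanged. It is therefore not clear that $k$ says anything about irreversibility. We show that it does under a uniform no-arbitrage condition, and that it need not do so otherwise. We then find the exact range of $k$ and compute the effect of overlap. Time reversal has been used for one-sided persistence problems with stationary increments [11]. To our knowledge, the comparison of mirror-image two-sided bands given here is new.

## 1 Irreversibility and the range of the market temperature

We first consider a price $p_t$, $t\in\mathbb Z$, on a tick grid. Its increments $\xi_t=p_t-p_{t-1}\in\{-1,0,1\}$ form a stationary sequence. The thresholds are integers $\alpha>\beta\ge1$, since exchanging them only exchanges long and short. We write

$$L=\alpha+\beta,\qquad m=\lceil\alpha/\beta\rceil\ge2 .$$

A long position opened at time $t$ closes when the price leaves the band $(p_t-\beta,p_t+\alpha)$. A short position closes when it leaves $(p_t-\alpha,p_t+\beta)$. The holding times $\tau_\pm(t)$ are assumed finite almost surely. Put $P_\pm(d)=\Pr(\tau_\pm=d)$ and $S_\pm(d)=\Pr(\tau_\pm\ge d)$, and define

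$$\lambda_\pm=\liminf_{d\to\infty}-\frac1d\ln S_\pm(d),\qquad k=\lambda_--\lambda_+ . \tag{2}$$

We take these rates to be finite. Replacing $S_\pm$ by $P_\pm$ does not change them, so $k$ is the limit of $\Phi(d)/d$ whenever that limit exists.

A tilde denotes the same quantity for the price read backwards, $\tilde p_t=p_{-t}$. A word of increments $w=(w_1,\dots,w_d)$ has reverse $\tilde w=(-w_d,\dots,-w_1)$, and $\tilde P(w)=P(\tilde w)$. The price is *reversible* if $\tilde P=P$. The entropy production of the observed price is

$$\Sigma_d=\ln\frac{P(\xi_1,\dots,\xi_d)}{\tilde P(\xi_1,\dots,\xi_d)} ,$$

which may equal $+\infty$.

Our no-arbitrage condition is that, for some $\delta>0$ and both signs,

$$\Pr(\xi_{t+1}=\pm1\mid\text{past})\ge\delta\,\Pr(\xi_{t+1}\ne0\mid\text{past}). \tag{N}$$

Every martingale satisfies it with $\delta=1/2$. It also allows drift, momentum and any dependence of trading activity on the past.

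**Theorem 1.** *Under* (N),

$$\tilde\lambda_+=\tilde\lambda_-\le\min(\lambda_+,\lambda_-). \tag{3}$$

*Hence*

$$k=s_--s_+,\qquad s_\pm:=\lambda_\pm-\tilde\lambda_\pm\ge0, \tag{4}$$

*and a reversible price has $k=0$. Moreover, for every $\eta>0$ there are infinitely many $d$ with*

$$\Pr\big(\Sigma_d\ge(|k|-\eta)d\big)\ge e^{-[\min(\lambda_+,\lambda_-)+\eta]d}. \tag{5}$$

The proof is in Appendix A. When the rates in (2) exist as limits in both time directions, $s_\pm=\lim d^{-1}\ln[\tilde S_\pm(d)/S_\pm(d)]$. Equation (4) thus expresses the long–short slope through log-ratios between forward and reversed dynamics.

Equation (5) says that entropy is produced at rate $|k|$ at least as often, to exponential order, as the longest holding times occur. In particular,

$$T_{\mathrm m}\ge\frac1{\sigma_{\max}},\qquad \sigma_{\max}:=\limsup_{d\to\infty}\frac1d\max_w\Sigma_d(w).$$

We next drop (N) and ask which slopes are possible. The key observation is that the lifetime of one long position can be covered by at most $m$ short positions.

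To quantify memory, let $I(n)$ be the largest value of $\ln[P(uv)/(P(u)P(v))]$ over adjacent words $u,v$ of total length at most $n$, empty words included. Put $\kappa=\limsup I(n)/n$. The case $\kappa=0$ is a version of the upper decoupling condition of Cuneo et al. [12].

**Theorem 2.** *Every price on the tick grid with stationary increments satisfies*

$$\lambda_\mp\le m\,\lambda_\pm , \tag{6}$$

$$\frac1{\lambda_\pm}\le\frac1{\lambda_\mp}+\frac1{\tilde\lambda_\mp}, \tag{7}$$

$$|k|\le(m-1)\,\kappa . \tag{8}$$

*Conversely, for every $r\in[1,m]$ and all sufficiently small $c>0$, there is a martingale with stationary ergodic increments for which*

$$\lambda_+=c/r,\qquad\lambda_-=c,\qquad\Phi(d)=c\,(1-1/r)\,d+O(1). \tag{9}$$

*For every $r\in[1,2]$ and $c>0$, there is a reversible price with stationary ergodic increments satisfying* (9).

The proofs are in Appendices B and C. Reflecting the price inverts the ratio of the rates. For positive rates, Theorems 1 and 2 therefore give a complete classification.

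| Class of prices | Set of possible values of $\lambda_-/\lambda_+$ |
|---|---|
| All prices, or only ergodic martingales | $[1/m,\,m]$ |
| Reversible | $[1/2,\,2]$ |
| Reversible and satisfying (N) | $\{1\}$ |
| $\kappa=0$, including all finite hidden Markov models | $\{1\}$ |

The first row gives the sharp bound

$$T_{\mathrm m}\ge\frac{1}{(m-1)\min(\lambda_+,\lambda_-)} .$$

If one tail decays more slowly than exponentially, then so does the other, and $k=0$.

The second row shows that a ratio outside $[1/2,2]$ proves irreversibility even without (N). This can happen only if $\alpha>2\beta$. The main example of Ref. [10] has $\alpha/\beta\approx1.87$. At that ratio, a reversible price can reproduce any possible value of $\lambda_-/\lambda_+$, so an assumption such as (N) is indispensable.

The last row shows that a persistent slope requires long memory. No model with finitely many hidden states has one, however much entropy it produces.

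The main conclusions extend beyond the tick grid. A superscript $[J]$ means that both thresholds are increased by $J$. We continue to assume stationary increments and almost surely finite holding times.

**Theorem 3.**

*(a) Let $p$ be a continuous-time process with continuous paths. Suppose that $\mathbb E|p_t-p_0|^\nu\le C_\nu t^{\nu\gamma}$ for $t\le1$, for some $\gamma>0$ and all $\nu\ge1$. For thresholds $(x\alpha,x\beta)$ and all but countably many $x>0$,* (6) *and* (7) *hold. If $p$ is a martingale, then* (3) *and* (4) *hold as well.*

*(b) Let $p$ be a discrete-time process with real increments bounded in absolute value by $J$. Then* (6) *and* (7) *hold with $\lambda_\mp,\tilde\lambda_\mp$ replaced by $\lambda_\mp^{[J]},\tilde\lambda_\mp^{[J]}$. If $p$ is a martingale, then $\tilde\lambda_\pm^{[2J]}\le\min(\lambda_+,\lambda_-)$.*

The proof is in Appendix D. Part (a) covers stationary stochastic-volatility martingales whose volatility has all moments, including models with leverage or rough volatility. Part (b) shows that a reversible martingale with jumps obeys $|k|\le\max_\pm\big(\lambda_\pm-\lambda_\pm^{[2J]}\big)$.

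## 2 What overlapping positions produce in the Bachelier model

We now turn to the finite-window mechanism of Ref. [10]. Let $dp=\mu\,dt+\sigma\,dW_t$. Open both kinds of position at every $t\in[0,T]$ and follow each to its exit. Let $N_\pm(B)$ be the Lebesgue measure of the entry times whose holding time lies in $B$. Stationarity gives

$$\mathbb E\,N_\pm(B)=T\Pr(\tau_\pm\in B)$$

for every $T$. Overlap therefore leaves the expected histograms unchanged and acts only on their fluctuations.

Shift the band to $(0,L)$, so that the entry points are $z_+=\beta$ and $z_-=\alpha$. The transition density with absorbing ends is [13]

$$q_t(x,y)=\frac2L\,e^{\mu(y-x)/\sigma^2}\sum_{n\ge1}\sin\frac{n\pi x}L\,\sin\frac{n\pi y}L\,e^{-\lambda_nt}, \tag{10}$$

where $\lambda_n=\mu^2/(2\sigma^2)+n^2\omega$ and $\omega=\pi^2\sigma^2/(2L^2)$. The holding-time densities satisfy $P_\pm(d)\sim A_\pm e^{-\lambda_1d}$, with

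$$A_\pm=\frac{\pi\sigma^2}{L^2}\,\sin\frac{\pi\beta}L\,\big(1+e^{\mu L/\sigma^2}\big)\,e^{-\mu z_\pm/\sigma^2}. \tag{11}$$

Fix disjoint intervals $b_1,\dots,b_K\subset(0,U]$ of positive length, with $K\ge2$. Use the tail bins $B_j=d+b_j$ and define

$$\hat\Phi_j=\ln\frac{N_+(B_j)}{N_-(B_j)},\qquad \Phi_j=\ln\frac{\Pr(\tau_+\in B_j)}{\Pr(\tau_-\in B_j)},\qquad h_j=\int_{b_j}e^{-\lambda_1u}\,du .$$

**Theorem 4.** *Let $T,d\to\infty$ with $Te^{-\lambda_1d}/d^3\to\infty$. Then the vector $\sqrt{Td\,e^{-\lambda_1d}}\,(\hat\Phi_j-\Phi_j)_{j\le K}$ converges in law to a centred Gaussian vector with the positive definite covariance*

$$C_{ij}=\frac{4\,(A_+^{-1}+A_-^{-1})}{\omega\,h_ih_j}\sum_{n=2,4,\dots}\sin^2\frac{n\pi\beta}L\int_{b_i}\!\int_{b_j}e^{-\lambda_1\min(u,v)-\lambda_n|u-v|}\,dv\,du. \tag{12}$$

The proof is in Appendix E. The leading mode cancels from the sum, together with all other odd modes. A subleading spectrum thus does govern the finite-window effect, as Ref. [10] suggested, but it does so through the covariance. All entries of $C$ are positive, so neighbouring bins fluctuate together.

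Let $\hat k=\sum_jw_j\hat\Phi_j$ be a least-squares slope with fixed weights, and put $V^2=w^{\mathsf T}Cw>0$. By (10), the corresponding population slope is $O(e^{-(\lambda_2-\lambda_1)d})$, and it vanishes exactly when $\mu=0$. In that case the estimated temperature $\hat T_{\mathrm m}=1/|\hat k|$ obeys

$$\frac{\hat T_{\mathrm m}}{\sqrt{Td\,e^{-\lambda_1d}}}\ \Longrightarrow\ \frac1{V|Z|},\qquad Z\sim\mathcal N(0,1). \tag{13}$$

The temperature fitted to a driftless Bachelier path therefore diverges with the window, and it remains random after rescaling. Equation (13) gives an asymptotic null distribution against which a measured slope can be tested.

## 3 Discussion

The results separate two sources of a linear tail. One is a true difference of decay rates. It requires long memory, is bounded sharply by the geometry of the thresholds, and implies irreversibility under (N). The other is a sampling fluctuation, which is present even for driftless Brownian prices.

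The first source is compatible with an efficient market. In the martingale of Appendix C, rallies are followed by quiet spells of similar lengths, an extreme relative of the leverage effect [14]. No price move has a predictable sign, yet the asymmetry reaches its largest possible value.

The results have limits. The witness is one-sided, since a biased random walk is irreversible and has $k=0$. Inequality (5) concerns rare trajectories and does not bound the mean entropy production. Nonstationary prices and unbounded price gaps are not covered. Theorem 4 assumes bins and thresholds chosen in advance, whereas Ref. [10] selects thresholds and a breakpoint by goodness of fit. We have analysed no data, and we do not decide which source accounts for the slopes measured there.

## Appendix A Proof of the Irreversibility Relations

Throughout the appendices, $C$ denotes a constant that may change from line to line. A sequence with rate $\lambda$ in the sense of (2) is bounded by $C_ue^{-ud}$ for every $u<\lambda$. Polynomial factors and tail sums do not change a positive rate. When the bounding sequence has rate zero, the resulting rate inequalities are trivial.

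### A.1 Equality of the reversed rates

Let $R(d)$ be the probability that $p_0,\dots,p_{d-1}$ have range at most $L-2$, and let $\lambda_R$ be its rate. The range is unchanged by time reversal. An open position confines the price to $L-1$ consecutive ticks. Hence $S_\pm\le R$ and $\tilde S_\pm\le R$, which gives

$$\lambda_R\le\lambda_\pm,\qquad\lambda_R\le\tilde\lambda_\pm . \tag{A1}$$

Because positions close, the price moves infinitely often. Summing (N) over the time of the next move shows that, after any stopping time, this move has either sign with conditional probability at least $\delta$.

Suppose that the event defining $R(d)$ occurs, and put $y=\min_{0\le t<d}p_t-1$. The path so far lies in $(y,y+L)$. Set $z_+=\beta$ and $z_-=\alpha$. With conditional probability at least $\delta^L$, the next moves carry the price monotonically to $y+z_\pm$. Let $s\ge d-1$ be the arrival time.

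A position of type $\pm$ opened at time $s$ has exactly the band $(y,y+L)$. Followed backwards, it stays open down to time $0$. For each fixed $s$, a backward survival of this length has probability $\tilde S_\pm(s+1)$. A union bound over $s$ gives

$$\delta^LR(d)\le\sum_{n\ge d}\tilde S_\pm(n). \tag{A2}$$

Thus $\lambda_R\ge\tilde\lambda_\pm$. Together with (A1), this proves $\tilde\lambda_+=\tilde\lambda_-=\lambda_R\le\min(\lambda_+,\lambda_-)$. Equations (3) and (4) follow.

### A.2 Entropy production

By reflection we may assume $k\ge0$. Let $\mathcal A_d$ be the set of words of length $d$ along which a short position stays open. Since $\tilde\lambda_-\le\lambda_+$, there are infinitely many $d$ with

$$\tilde P(\mathcal A_d)\ge e^{-(\lambda_++\eta/3)d},\qquad P(\mathcal A_d)\le e^{-(\lambda_--\eta/3)d}.$$

The words of $\mathcal A_d$ with $\tilde P(w)<e^{(k-\eta)d}P(w)$ have total $\tilde P$-mass at most

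$$e^{(k-\eta)d}P(\mathcal A_d)\le e^{-(\lambda_++2\eta/3)d}.$$

For large $d$, the remaining words therefore have $\tilde P$-mass at least $e^{-(\lambda_++\eta)d}$. Their reverses have this same mass under $P$, and each satisfies $\Sigma_d\ge(k-\eta)d$. This proves (5). ∎

## Appendix B Covering a Long Position by Short Positions

**Lemma.** *If $\tau_+(0)\ge d$, there are $M\le m-1$ and times $0=t_0<\dots<t_M<t_{M+1}=d$ such that*

$$\tau_-(t_j)\ge t_{j+1}-t_j\qquad(0\le j\le M).$$

*Moreover, the whole path on $[0,d)$ lies in the band of the short position opened at $t_M$.*

*Proof.* Take $p_0=0$, so that $-\beta<p_t<\alpha$ on $[0,d)$. The levels

$$\ell_j=\min(j\beta,\ \alpha-\beta),\qquad 0\le j\le m-1,$$

increase strictly from $0$ to $\alpha-\beta$, in steps of at most $\beta$. Let $\ell_M$ be the highest one reached before time $d$. For $j\le M$, let $t_j$ be the first hitting time of $\ell_j$.

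The short position opened at $t_j$ has lower barrier $\ell_j-\alpha\le-\beta$, which the path avoids on $[0,d)$. Its upper barrier $\ell_j+\beta$ is at least $\ell_{j+1}$ if $j<m-1$, and equals $\alpha$ if $j=m-1$. In either case the path avoids it on $[0,t_{j+1})$. Both claims follow. ∎

We now prove one direction of each of (6)–(8). The other follows by reflection.

**Proof of (6).** One of the at most $m$ pieces has length at least $d/m$. A union bound over its starting time gives

$$S_+(d)\le d\,S_-(\lceil d/m\rceil),$$

so $\lambda_+\ge\lambda_-/m$.

**Proof of (7).** The short position at $t_M$ survives forwards to time $d-1$ and backwards to time $0$. Hence

$$S_+(d)\le\sum_{t=0}^{d-1}\min\big\{S_-(d-t),\ \tilde S_-(t+1)\big\}.$$

For $u,v>0$ we have $\max\{u(d-t),vt\}\ge d/(u^{-1}+v^{-1})$. Letting $u\uparrow\lambda_-$ and $v\uparrow\tilde\lambda_-$ proves (7). For a reversible price this reads $\lambda_-\le2\lambda_+$.

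**Proof of (8).** Fix the times $t_j$ and put $n_j=t_{j+1}-t_j$. The events $\{\tau_-(t_j)\ge n_j\}$ depend on disjoint consecutive blocks of increments. Applying the definition of $I$ at each junction gives

$$S_+(d)\le e^{(m-1)I(d)}\sum_{M\le m-1}\ \sum_{n_0+\dots+n_M=d}\ \prod_{j=0}^MS_-(n_j).$$

There are at most $md^{m-1}$ terms, and each product is at most $Ce^{-ud}$ for any $u<\lambda_-$. Therefore $\lambda_+\ge\lambda_--(m-1)\kappa$. ∎

Finally, let $\xi_t$ be a function of $(Z_{t-1},Z_t)$, where $Z$ is a stationary finite Markov chain with smallest positive state probability $\pi_{\min}$. Conditioning on the state at the junction gives

$$P(uv)=\sum_zP(u,Z_0=z)\,P(v\mid Z_0=z)\le\frac{P(u)P(v)}{\pi_{\min}}.$$

Thus $\kappa=0$ for every finite hidden Markov model.

## Appendix C Markets That Attain the Bounds

Both examples concatenate independent, identically distributed cycles of finite mean length. We take the stationary version, which is ergodic. The cycle formula for regenerative processes gives

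$$P_\pm(d)=\frac{\mathbb E\,\#\{t\text{ in one cycle}:\tau_\pm(t)=d\}}{\mathbb E[\text{cycle length}]}. \tag{C1}$$

Each cycle uses an independent variable $D$ with $\Pr(D=n)=(1-e^{-c})e^{-cn}$ for $n\ge0$. A *pause* is a run of zero increments. We use three elementary facts.

- A run of $L$ up-ticks closes every position that is open at its start.
- A stretch of $H$ steps contains at most $(H-d+1)_+$ holding periods of a given type with length at least $d$.
- For $r\ge1$ and all real $x$, $\mathbb E(rD-x)_+\le Ce^{-cx/r}$.

### C.1 A martingale

Put $\rho=(r-1)/(m-1)\in[0,1]$. A cycle has three parts.

1. Make fair $\pm1$ moves until $L$ consecutive up-ticks have occurred. Call the duration $G$.
2. Pause for $D$ steps.
3. Repeat the following at most $m-1$ times. Make $\beta$ fair moves. If all are up, pause for $\lfloor\rho D\rfloor$ steps. Otherwise end the cycle.

Given the past and the current state of this construction, the next increment is either zero or a fair sign. The price is therefore a martingale. Since $\Pr(G>nL)\le(1-2^{-L})^n$, we have $\mathbb Ee^{cG}<\infty$ for small $c$.

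*Upper bounds.* Let $G'$ be the duration of part 1 of the next cycle. Every position opened in the current cycle closes by the end of that part. All long holding periods from this cycle thus lie in one stretch of length at most $G+G'+\alpha+rD$. By (C1), $P_+(d)\le Ce^{-cd/r}$.

Consider a short position that is open at the end of a pause. It was opened after the start of the final up-run of part 1. From that start to the last pause, the price never falls. The entry price is thus at most the level of the current pause. The next pause, if there is one, lies $\beta$ ticks higher, so the position closes by the time it begins.

All short holding periods from the cycle therefore lie in at most $m$ stretches, each containing one pause and having length at most $G+G'+\alpha+D$. Hence $P_-(d)\le Ce^{-cd}$.

*Lower bounds.* Consider the event that all moves in part 3 and the first $\alpha$ moves of the next cycle are up. It has positive probability and is independent of $D$. On this event, open both positions $u$ steps before the end of the first pause, where $0\le u\le D$. Since $(m-1)\beta<\alpha$,

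$$\tau_-=u+\beta,\qquad\tau_+=u+(m-1)\lfloor\rho D\rfloor+\alpha .$$

For large $d$, the choice $D=d$ permits $\tau_-=d$, and the choice $D=\lceil d/r\rceil+m$ permits $\tau_+=d$. By (C1), $P_-(d)\ge C^{-1}e^{-cd}$ and $P_+(d)\ge C^{-1}e^{-cd/r}$. This proves (9).

### C.2 A reversible price

Let $(D_1,D_2)$ equal $(D,\lfloor(r-1)D\rfloor)$ or its transposition, each with probability $1/2$. A cycle consists of

$$L\text{ up-ticks},\quad\text{pause }D_1,\quad\beta\text{ up-ticks},\quad\beta\text{ down-ticks},\quad\text{pause }D_2,\quad L\text{ down-ticks}.$$

Time reversal exchanges $D_1$ and $D_2$ and reverses the order of the independent cycles. The price is therefore reversible.

All long holding periods from a cycle lie in a stretch of length at most $rD+C$. A short position that is open at the end of the first pause closes by the top of the following spike. All short holding periods thus lie in two stretches of length at most $D+C$. This gives the same upper bounds as before.

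If $D_1=D$, positions opened $u$ steps before the end of the first pause have

$$\tau_-=u+\beta,\qquad\tau_+=u+\lfloor(r-1)D\rfloor+3\beta .$$

The choices $D=d$ and $D=\lceil d/r\rceil$ give the matching lower bounds. This proves (9) and completes Theorem 2. ∎

## Appendix D Continuous Prices and Bounded Jumps

### D.1 Continuous paths

The rates $\lambda_\pm$ and $\tilde\lambda_\pm$ are monotone in the scale $x$. We fix a common continuity point, which excludes only countably many values, and absorb $x$ into the thresholds. Then $\lambda^{[J]}_\pm\to\lambda_\pm$ and $\tilde\lambda^{[J]}_\pm\to\tilde\lambda_\pm$ as $J\downarrow0$.

Let $S^*_\pm(d)$ be the probability that some position opened in $[0,1]$ lasts at least $d$. Divide $[0,1]$ into $N=\lceil e^{\eta d}\rceil$ equal cells. For $\nu\gamma>1$, Kolmogorov's continuity estimate bounds the probability that some cell has oscillation at least $J$ by $C_{\nu,J}N^{1-\nu\gamma}$.

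Outside this event, we may move the entry to the right end of its cell and widen the thresholds by $J$. The new band contains the old one, so

$$S^*_\pm(d)\le N\,S^{[J]}_\pm(d-1)+C_{\nu,J}N^{1-\nu\gamma}.$$

Letting $\nu\to\infty$ and then $\eta\to0$ shows that $S^*_\pm$ has rate at least $\lambda_\pm^{[J]}$. Letting $J\to0$ shows that its rate is at least $\lambda_\pm$. The same argument applies backwards.

The lemma of Appendix B holds unchanged for continuous paths. Taking the union bounds over unit time intervals, with $S^*$ in place of $S$, proves (6) and (7).

Now let $p$ be a martingale, and let $R(d)$ be the probability that its range on $[0,d]$ is less than $L$. Equation (A1) holds as before. On this event, choose a band $(y,y+L)$ containing the path.

After time $d$, stop the price when it reaches $y+z_\pm$ or leaves $(y-J,y+L+J)$. This time is finite. Otherwise the bounded martingale would converge, and positions opened late enough would never close. By optional stopping, the price reaches $y+z_\pm$ first with conditional probability at least $J/(L+J)$.

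A position opened at that moment, with thresholds widened by $J$, survives backwards to time $0$. For integer $d$ this gives

$$\frac J{L+J}\,R(d)\le\sum_{n\ge d}\tilde S^{*[J]}_\pm(n).$$

Hence $\lambda_R\ge\tilde\lambda_\pm^{[2J]}$. Letting $J\to0$ proves (3) and (4).

### D.2 Bounded jumps

In the lemma, let $t_j$ be the first time at or above $\ell_j$, allowing these times to coincide. The overshoot is less than $J$. After widening by $J$, the lower barrier is at most $-\beta$ and the upper barrier is at least $\ell_j+\beta$. The proofs of (6) and (7) then apply.

For a martingale, suppose that the path up to time $d-1$ lies in $(y,y+L)$ and ends below $y+z_\pm$. Run it until it is at least $y+z_\pm$ or at most $y-J$. As in D.1, this time is finite. Optional stopping gives the first alternative probability at least $J/(L+2J)$.

A position opened at that time, with thresholds widened by $2J$, has a band containing the whole path back to time $0$. The case of an endpoint above $y+z_\pm$ is symmetric, and an endpoint at that level needs no further move. As in (A2), we obtain $\tilde\lambda^{[2J]}_\pm\le\lambda_R\le\min(\lambda_+,\lambda_-)$. ∎

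## Appendix E Sampling Law along One Bachelier Path

We choose units with $\sigma=1$ and write $\lambda=\lambda_1$.

### E.1 Two overlapping positions

By Girsanov's formula and the sine expansion, the probability of staying for time $s$ in an interval of width $a\le L$ is at most $Ce^{-\lambda(a)s}$. Here $\lambda(a)=\mu^2/2+\pi^2/(2a^2)$, and $C$ does not depend on $a$ or on the starting point. We also have

$$\lambda(L-|y|)\ge\lambda+\frac{2\omega|y|}L,\qquad q_t(x,y)\le C\,(1+t^{-1/2})\,e^{-\lambda t}. \tag{E1}$$

The first inequality is an equality up to $O(y^2)$ as $y\to0$.

Let $f,g$ be indicators of intervals in $(0,U]$. For directions $\epsilon,\epsilon'\in\{+,-\}$ and $t>0$, define

$$\Gamma(t)=\mathbb E\big[f(\tau_\epsilon(0)-d)\,g(\tau_{\epsilon'}(t)-d)\big].$$

Suppose that $t<d$, and take $(0,L)$ as the band of the first position. If $p_t=z_{\epsilon'}+y$, the second band is $(y,y+L)$. Let $q^y$ be the absorbed kernel on the intersection of the two bands, and let $\theta_y$ be the exit time from $(y,y+L)$.

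Both positions must be open at time $d$. The Markov property at times $t$ and $d$ gives

$$\Gamma(t)=\int dy\;q_t(z_\epsilon,z_{\epsilon'}+y)\int dx\;q^y_{d-t}(z_{\epsilon'}+y,x)\;\mathbb E_x\big[f(\theta_0)\,g(\theta_y-t)\big]. \tag{E2}$$

The last expectation is at most $\Pr_x(\theta_y>t)\le Ce^{-\lambda t}$. The intersection has width $L-|y|$, so by (E1) the integration over $y$ contributes a factor at most $C/(1+d-t)$. Since $d/(1+d-t)\le1+t$, we obtain

$$d\,e^{\lambda d}\,\Gamma(t)\le C\,(1+t^{-1/2})(1+t)\,e^{-\lambda t}\qquad(0<t<d). \tag{E3}$$

For $t\ge d$, independence of the increments gives $\Gamma(t)\le Ce^{-2\lambda d}$. For $t>d+U$, the two factors defining $\Gamma$ are independent.

Now fix $t$ and substitute $y=\zeta/d$. The spectral expansion on the intersection gives, boundedly in $x$,

$$e^{\lambda(d-t)}\,q^{\zeta/d}_{d-t}(z_{\epsilon'}+\zeta/d,\,x)\longrightarrow e^{-2\omega|\zeta|/L}\,\varphi(x),$$

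where

$$\varphi(x)=\frac2L\,e^{\mu(x-z_{\epsilon'})}\sin\frac{\pi z_{\epsilon'}}L\,\sin\frac{\pi x}L .$$

Moreover, $\theta_y\to\theta_0$ almost surely as $y\to0$, and $\theta_0$ has a density. The expectation in (E2) therefore converges to its value at $y=0$.

Since $\varphi$ is the leading left eigenfunction of the absorbed kernel,

$$\int\varphi(x)\,\Pr\nolimits_x(\theta_0\in du)\,dx=A_{\epsilon'}e^{-\lambda u}\,du .$$

For $d\ge2t$, (E1) dominates the rescaled $\zeta$-integrand by a multiple of $e^{-\omega|\zeta|/L}$. Using $\int e^{-2\omega|\zeta|/L}d\zeta=L/\omega$, we find

$$d\,e^{\lambda d}\,\Gamma(t)\longrightarrow\frac L\omega\,q_t(z_\epsilon,z_{\epsilon'})\,A_{\epsilon'}\int f(u)\,g(u-t)\,e^{-\lambda(u-t)}\,du. \tag{E4}$$

### E.2 The covariance

Let $f$ and $g$ be the indicators of $b_i$ and $b_j$. The covariance of $N_\epsilon(B_i)$ and $N_{\epsilon'}(B_j)$ equals

$$\int_0^{d+U}(T-t)\big[\Gamma(t)-\Pr(\tau_\epsilon\in B_i)\Pr(\tau_{\epsilon'}\in B_j)\big]\,dt$$

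plus the same expression with the two positions exchanged.

The product of probabilities and the range $t\ge d$ contribute $O(Td\,e^{-2\lambda d})$. Since $d/T\to0$, equations (E3) and (E4) and dominated convergence give

$$\frac{d\,e^{\lambda d}}T\operatorname{Cov}\big(N_\epsilon(B_i),N_{\epsilon'}(B_j)\big)\longrightarrow\frac L\omega\int_{b_i}\!\int_{b_j}\mathcal K_{\epsilon\epsilon'}(u,v)\,dv\,du. \tag{E5}$$

Here $\mathcal K_{\epsilon\epsilon'}(u,v)=q_{u-v}(z_\epsilon,z_{\epsilon'})\,A_{\epsilon'}e^{-\lambda v}$ for $u>v$, and $\mathcal K_{\epsilon\epsilon'}(u,v)=\mathcal K_{\epsilon'\epsilon}(v,u)$ for $u<v$.

### E.3 Gaussian limit

We use Theorem 2.6 of Chen and Shao [15]. For a centred 1-dependent sequence $(X_i)$ whose sum has variance one, it bounds the Kolmogorov distance between that sum and the standard normal law by $75\cdot11^2\sum_i\mathbb E|X_i|^3$.

Take any fixed linear combination $Y$ of the variables $N_\pm(B_j)$. Split the entry times into blocks of length $d+U$, the last one possibly shorter. The block contributions $Y_i$ are 1-dependent and satisfy $|Y_i|\le Cd$. The bounds on $\Gamma$ give $\mathbb EY_i^2\le Ce^{-\lambda d}$. There are $O(T/d)$ blocks, so

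$$\sum_i\mathbb E|Y_i-\mathbb EY_i|^3\le CTe^{-\lambda d}.$$

If the limiting variance obtained from (E5) is positive, then $\operatorname{Var}Y$ is of order $Te^{-\lambda d}/d$. The Kolmogorov distance is then

$$O\Big(\big[d^3/(Te^{-\lambda d})\big]^{1/2}\Big)\longrightarrow0 .$$

If the limiting variance is zero, Chebyshev's inequality gives the degenerate limit. The Cramér–Wold device now yields joint asymptotic normality.

We have $\mathbb EN_\pm(B_j)\sim TA_\pm h_je^{-\lambda d}$, and the relative fluctuations are of order $(Td\,e^{-\lambda d})^{-1/2}\to0$. The logarithm may therefore be linearized. By (E5), the limiting covariance is

$$C_{ij}=\frac L{\omega h_ih_j}\int_{b_i}\!\int_{b_j}e^{-\lambda\min(u,v)}\sum_{\epsilon,\epsilon'}\epsilon\epsilon'\,\frac{q_{|u-v|}(z_\epsilon,z_{\epsilon'})}{A_\epsilon}\,dv\,du .$$

Equation (11) gives $e^{\mu(z_{\epsilon'}-z_\epsilon)}/A_\epsilon=1/A_{\epsilon'}$. Also, $\sin(n\pi\alpha/L)=(-1)^{n+1}\sin(n\pi\beta/L)$. Inserting (10), the sum over $\epsilon$ removes the odd modes and leaves

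$$\sum_{\epsilon,\epsilon'}\epsilon\epsilon'\,\frac{q_t(z_\epsilon,z_{\epsilon'})}{A_\epsilon}=\frac4L\big(A_+^{-1}+A_-^{-1}\big)\sum_{n=2,4,\dots}\sin^2\frac{n\pi\beta}L\;e^{-\lambda_nt}.$$

This proves (12). Each kernel in (12) can be written as $e^{-\lambda(u+v)/2}\,e^{-(\lambda_n-\lambda/2)|u-v|}$, and is therefore strictly positive definite. The coefficient for $n=2$ is nonzero because $0<\beta<L/2$. Hence $(C_{ij})$ is positive definite, and (13) follows by the continuous mapping theorem. ∎
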